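\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\pOpei}{\mathbf{pOpe}_\iota}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\vx}{\vec{x}}

\title{\bf\Large A Short Proof that Positive Opetopes with Contractions\\ form a Test Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Zawadowski's theorem that the category $\pOpei$ of positive opetopes and contractions is a test category.

A positive opetope is a tower of trees, a contraction forgets some of the leaves, and a contraction onto the interval $I$ selects a single leaf. The cells of $I\times P$ lying over the top face of an opetope $P$ are therefore obtained by grafting one more leaf onto $P$. The ways of doing this form a subdivided segment. Moving along that segment builds $I\times P$ by filling horns.
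\end{abstract}

\tableofcontents

\section{Introduction}

Grothendieck's test categories \cite{Gr} are small categories whose presheaves model homotopy types in a canonical way, see \cite{Mlt}, \cite{Cis}. Examples include the simplex category, several categories of cubes, Joyal's category $\Theta$ \cite{CM} and the dendroidal category \cite{ACM}.

Opetopes, the many-to-one cell shapes of higher category theory, go back to Baez and Dolan \cite{BD}. The positive ones, in which no face has an empty domain, were axiomatised by Zawadowski \cite{Z1}. In \cite{Z2} he added certain degeneracies, the contractions, to the face maps and proved that the resulting category $\pOpei$ is a test category.

We reprove this theorem (Theorem \ref{thm-main}), starting from the axioms. Apart from standard facts about simplicial sets, the only result we quote is Grothendieck's criterion, Theorem \ref{thm-criterion}.

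As in \cite{Z2}, the task is to show that $I\times P$ is aspherical for every opetope $P$. In \cite{Z2} a cylinder on $P$ is written down face by face, by means of a star operation. Its maximal cells are shown to be opetopes, their intersections are computed, and a long separate argument shows that the cylinder has the universal property of the product. We do not construct a cylinder. We work inside the presheaf $I\times P$, so there is no universal property to check. We also examine only the cells over the top face of $P$, so neither the star operation nor the intersections are needed.

The paper has three further sections. Section \ref{sec-prelim} contains the definitions and an outline of the argument. Section \ref{sec-towers} describes opetopes and contractions in terms of trees and shows that horns are aspherical. Section \ref{sec-product} analyses $I\times P$ and ends with the theorem.

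Several ingredients are not ours. The choice of the interval, the indexing of the maximal cells of $I\times P$ by flags, and the linear arrangement of these cells are from \cite{Z2}, where flags are attributed to Palm \cite{P}. Our remaining addresses and our sequences $e_1,e_2,\ldots$ play the roles of the punctured flags and the splitting sequences of that paper. Towers of trees are a form of the zoom complexes of Kock, Joyal, Batanin and Mascari \cite{KJBM}. Their relation to positive opetopes and onto contractions is the subject of Zawadowski's duality \cite{Z3}, and the use of chain complexes for opetopes is due to Steiner \cite{St}. We include proofs of the part of this dictionary that we need. Our reduction of elements imitates the Eilenberg--Zilber lemma, and filling horns in turn is the classical treatment of the simplicial prism \cite{GZ}. Chanavat and Hadzihasanovic \cite{CH} prove the test property for a larger class of shapes with different morphisms. They use representable cylinders and sections of degeneracies, which are not available in $\pOpei$.

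\section{Preliminaries}\label{sec-prelim}

\subsection{Test categories}

Let $\cA$ be a small category. We identify its objects with representable presheaves, and write $\int X$ for the category of elements of a presheaf $X$. A map of presheaves is a \emph{weak equivalence} if it induces a weak homotopy equivalence between the nerves of the categories of elements. A presheaf $X$ is \emph{aspherical} if the nerve of $\int X$ is weakly contractible. Representables are aspherical, since their categories of elements have terminal objects.

One calls $\cA$ a \emph{weak test category} if, for every small category $C$, the canonical functor $\int\mathbf{Cat}(\cA_{/-},C)\to C$ induces a weak homotopy equivalence of nerves. It is a \emph{test category} if $\cA$ and all the slices $\cA_{/a}$ are weak test categories. We use this notion only through the following criterion, see \cite[\S1.5, in particular Theorem 1.5.6]{Mlt}.

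\begin{theorem}[Grothendieck]\label{thm-criterion}
Suppose that $\cA$ has a terminal object, and that $I$ is a presheaf with two maps $1\to I$ whose equaliser is empty. If $I\times a$ is aspherical for every object $a$, then $\cA$ is a test category.
\end{theorem}

\begin{lemma}\label{lem-attach}
Let $\Lambda\subseteq Z$ and $X\subseteq Y$ be presheaves. Suppose that a map $Z\to Y$ sends $\Lambda$ into $X$, and sends the elements outside $\Lambda$ bijectively onto the elements outside $X$. If $\Lambda\subseteq Z$ is a weak equivalence, so is $X\subseteq Y$.
\end{lemma}

\begin{proof}
The hypothesis says that $Y=X\amalg_\Lambda Z$. The $r$-simplices of the nerve of $\int X$ form the set $\coprod_{a_0\to\cdots\to a_r}X(a_r)$, so taking this nerve preserves pushouts and monomorphisms. Trivial cofibrations of simplicial sets are stable under pushout.
\end{proof}

\subsection{Outline of the argument}

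We show that $I\times P$ is obtained from $\{-\}\times P$ by filling horns. By induction on the faces of $P$, it suffices to add the elements $Q\to I\times P$ that map onto $P$.

Such an element can be put in lowest terms by forgetting all the leaves of $Q$ that are not needed. What remains is the tower of $P$ with at most one new leaf in each tree. Grafting a leaf onto one tree may create a node, which is then a leaf to be grafted onto the next tree. At each stage the permitted places form a path. Hence the elements in lowest terms are the edges and vertices of a repeatedly subdivided segment. An edge is a cell of dimension $\dim P+1$, and its two ends are its only proper faces that map onto $P$. Each edge thus fills one horn.

\subsection{Positive opetopes}

The definitions in this subsection and the next are those of \cite{Z1}, \cite{Z2}. A \emph{positive hypergraph} $P$ is a finite set of \emph{faces}, graded by dimension as $P=\coprod_{k\geq0}P_k$. Each $x\in P_{k+1}$ has a \emph{codomain} $\gamma x\in P_k$ and a non-empty \emph{domain} $\delta x\subseteq P_k$, which is a singleton if $k=0$. Faces of dimension $0$ are \emph{vertices}. We apply $\gamma$ and $\delta$ to sets of faces by taking unions. We write $\gamma^{(k)}x$ for the iterated codomain of $x$ of dimension $k$, with $\gamma^{(k)}x=x$ if $\dim x\leq k$. The least sub-hypergraph containing $x$ is $P[x]$.

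On $P_k$, the relation $<^+$ is the transitive closure of ``$a\in\delta y$ and $b=\gamma y$ for some $y$''. For $k>0$, the relation $<^-$ is the transitive closure of ``$\gamma a\in\delta b$''. Two faces are \emph{comparable} if they are equal or related by $<^+$. A non-empty positive hypergraph is a \emph{positive opetope}, or simply an \emph{opetope}, if it satisfies the following axioms.
\begin{enumerate}
\item \emph{Globularity.} If $\dim z\geq2$, then $\gamma\gamma z=\gamma\delta z-\delta\delta z$ and $\delta\gamma z=\delta\delta z-\gamma\delta z$ as sets.
\item \emph{Strictness.} The relation $<^+$ is irreflexive, and any two vertices are comparable.
\item \emph{Disjointness.} No two faces are related by both $<^+$ and $<^-$, in either direction.
\item \emph{Pencil linearity.} Two faces with the same codomain, or with intersecting domains, are comparable.
\item \emph{Size.} Each set $P_k-\delta P_{k+1}$ has at most one element.
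\end{enumerate}
An opetope $P$ has a single face $\bm_P$ of top dimension. The $1$-dimensional opetope is denoted by $I$; its top face has domain $-$ and codomain $+$.

\subsection{Contractions}

A \emph{contraction} $h:Q\to P$ of opetopes is a function on faces that does not raise dimension and satisfies two conditions for each $q\in Q_{k+1}$. First, $h(\gamma q)=\gamma^{(k)}h(q)$. Second, $h$ maps $\{y\in\delta q:\dim h(y)=k\}$ bijectively onto $\delta h(q)$, onto $\{h(q)\}$, or onto $\emptyset$, according as $\dim h(q)$ is $k+1$, is $k$, or is smaller. We write $\pOpei$ for the category of opetopes and contractions, replaced by a small skeleton when we take presheaves.

Let $\mathbb{Z}P$ be the free graded abelian group on the faces of $P$, and put
\[ dx=\gamma x-\sum_{y\in\delta x}y\qquad(\dim x\geq1). \]
By strictness $\gamma x\notin\delta x$, so no terms cancel. The \emph{linearisation} of $h$ sends $q$ to $h(q)$ if $\dim h(q)=\dim q$, and to $0$ otherwise.

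\begin{lemma}\label{lem-linear}
Linearisation identifies contractions $Q\to P$, compatibly with composition, with the graded homomorphisms $\mathbb{Z}Q\to\mathbb{Z}P$ that commute with $d$, send vertices to vertices, and send every face to a face or to $0$.
\end{lemma}

\begin{proof}
Let $f$ be a graded homomorphism sending faces to faces or to $0$. The only possible positive term of $f(dq)$ is $f(\gamma q)$. So $f(dq)=df(q)$ is equivalent to
\begin{equation}\label{eq-chain}
\begin{aligned}
&f(\gamma q)=\gamma f(q)\ \text{ and }\ \textstyle\sum_{y\in\delta q}f(y)=\sum_{z\in\delta f(q)}z &&\text{if } f(q)\neq0,\\
&f(\gamma q)=\textstyle\sum_{y\in\delta q}f(y) &&\text{if } f(q)=0.
\end{aligned}
\end{equation}
For the linearisation of a contraction, these equations are the defining conditions. Conversely, given $f$ as in the statement, put $h(q)=f(q)$ if $f(q)\neq0$ and $h(q)=h(\gamma q)$ otherwise. By (\ref{eq-chain}) this is a contraction, and it is the only one with linearisation $f$. Finally, a composite preserves the dimension of a face exactly when both factors do.
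\end{proof}

From now on $h(q)$ denotes the value of the linearisation. We say that $h$ \emph{kills} $q$ if $h(q)=0$, and that $h$ is \emph{onto} if every face of $P$ is a value of $h$.

\section{Opetopes as towers of trees}\label{sec-towers}

\subsection{Towers}

A \emph{tree} has finitely many \emph{edges} and \emph{nodes}. Each node has one output edge and a non-empty set of input edges. Each edge is the output of at most one node and an input of at most one node. Exactly one edge, the \emph{root}, is not an input, and it is reached from every edge by passing repeatedly from an input to the output. The edges that are not outputs are the \emph{leaves}. A single edge without nodes is a tree.

We draw the root at the bottom. Every edge has two \emph{ends}, each of which is a node or is \emph{free}. The free ends are the upper ends of the leaves and the lower end of the root. Let $S(x)$ be the non-empty set of leaves above the edge $x$, with $S(x)=\{x\}$ for a leaf. The sets $S(x)$ and $S(y)$ meet exactly when $x=y$ or one of the two edges lies above the other.

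A non-empty connected set of nodes spans a subtree, whose root and leaves we call the \emph{output} and the \emph{inputs} of the set. For a node $\alpha$, let $d\alpha$ be its output minus the sum of its inputs. For any set $S$ of nodes, $\sum_{\alpha\in S}d\alpha$ has one positive term for each connected component of $S$. If $S$ is connected, this sum is the output of $S$ minus the sum of its inputs.

A \emph{tower} is a sequence of trees $T_0,\ldots,T_n$ such that
\begin{enumerate}
\item[(T1)] every node of $T_0$ has just one input, and $T_n$ has no nodes;
\item[(T2)] for $k\geq1$, the leaves of $T_k$ are the nodes of $T_{k-1}$;
\item[(T3)] for $k\geq1$ and every edge $x$ of $T_k$, the set $S(x)$ is connected in $T_{k-1}$.
\end{enumerate}
A tower defines a positive hypergraph. Its $k$-faces are the edges of $T_k$, and $\gamma x$ and $\delta x$ are the output and the inputs of $S(x)$. Thus
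\begin{equation}\label{eq-d}
dx=\sum_{\alpha\in S(x)}d\alpha .
\end{equation}
Taking for $x$ the root, we see that \emph{the root of $T_k$ has the root of $T_{k-1}$ as its codomain and the leaves of $T_{k-1}$ as its domain}. Every edge other than a root is an input of a node, so the top face generates the whole hypergraph.

\begin{proposition}\label{prop-towers}
The hypergraph of a tower is an opetope, and every opetope $P$ arises from a unique tower. The tree $T_k(P)$ has edges $P_k$, leaves $N_k$ and nodes $N_{k+1}$, where $N_k=P_k-\gamma P_{k+1}$.
\end{proposition}

\begin{proof}
Start with a tower. The relation $<^+$ on $P_k$ means ``strictly above in $T_k$'', and only the root belongs to no domain. This gives strictness and size. It also shows that the leaves are the faces that are not codomains, so the hypergraph determines the tower.

If $x$ and $y$ have the same codomain or intersecting domains, then $S(x)$ and $S(y)$ share a node. This gives pencil linearity. If $x<^-y$, then the nodes of $S(x)$ lie above an input of $S(y)$, so $S(x)\cap S(y)=\emptyset$. This gives disjointness.

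Let $z\in P_{k+2}$. The sets $S(y)$, for $y\in\delta z$, partition $S(\gamma z)$. Shrink each of them to one node in the subtree of $T_k$ spanned by $S(\gamma z)$. We obtain
\begin{equation}\label{eq-U}
\text{a tree $U(z)$ with nodes $\delta z$, root $\gamma\gamma z$ and leaves $\delta\gamma z$,}
\end{equation}
in which a node $y$ has output $\gamma y$ and inputs $\delta y$. This gives globularity.

Conversely, let $P$ be an opetope of dimension $n$. Distinct faces of a domain $\delta x$ are incomparable. Indeed, if $a<^+b$ in $\delta x$, then some $y$ has $a\in\delta y$ and $y<^-x$. Then $\gamma y<^+\gamma x$, so $y\neq x$, and pencil linearity contradicts disjointness. It follows, by pencil linearity again, that distinct faces of a domain have distinct codomains and disjoint domains. Globularity now says that $dd=0$.

Fix $k\leq n$ and $a\in P_k$. Suppose that $a=\gamma y$, or that $a\in\delta y$. If $y=\gamma z$, then globularity gives a face $y'\in\delta z$ in the same relation to $a$, and $y'<^+y$. So we may choose $y$ minimal for $<^+$, that is, in $N_{k+1}$. By pencil linearity this choice is unique. Hence, with $N_{k+1}$ as the set of nodes, each $k$-face is the output of at most one node and an input of at most one node. The faces that are not outputs form $N_k$, and those that are not inputs form $P_k-\delta P_{k+1}$. By strictness and size we have a tree $T_k$.

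Conditions (T1) and (T2) are clear. From $dd=0$ we get (\ref{eq-d}), by induction from the leaves of $T_k$ to its root. The left side of (\ref{eq-d}) has one positive term, so $S(x)$ is connected, with output $\gamma x$ and inputs $\delta x$.
\end{proof}

We call the elements of $N(P)=\coprod_kN_k$ the \emph{leaves} of $P$.

\begin{corollary}\label{cor-faces}
For $x\in P_j$, the hypergraph $P[x]$ is an opetope. Its leaves are $x$ in dimension $j$ and the elements of $\delta\gamma^{(k+1)}x$ in dimension $k<j$.
\end{corollary}

\begin{proof}
Take the single edge $x$ at level $j$, the tree with the single node $x$ at level $j-1$, and the tree $U(\gamma^{(k+2)}x)$ of (\ref{eq-U}) at each level $k\leq j-2$. These trees satisfy (T1) and (T2). The last paragraph of the preceding proof shows that they satisfy (T3) and give back $\gamma$ and $\delta$. So they define a sub-hypergraph that is an opetope with top face $x$.
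\end{proof}

\subsection{Contractions and closed sets of leaves}

Let $Q$ be an opetope and $K\subseteq N(Q)$. An edge $x$ is \emph{$K$-live} if $S(x)$ meets $K$. We call $K$ \emph{closed} if it contains the leaf of $T_0(Q)$ and, in every tree of $Q$,
\begin{enumerate}
\item[(C1)] a node that belongs to $K$ has a live input;
\item[(C2)] a node with at least two live inputs belongs to $K$.
\end{enumerate}
For a contraction $h$ with source $Q$, let $K(h)$ be the set of leaves that $h$ does not kill.

\begin{proposition}\label{prop-closed}
Let $h:Q\to P$ be a contraction.
\begin{enumerate}
\item The faces not killed by $h$ are the $K(h)$-live ones, and $K(h)$ is closed.
\item For every closed $K$ there is an onto contraction $r_K:Q\to Q|K$ with $K(r_K)=K=N(Q|K)$. The map $h$ factors through $r_K$, necessarily uniquely, if and only if $K(h)\subseteq K$.
\item For $K=K(h)$, the factor $Q|K\to P$ is an isomorphism onto $P[x]$ for some face $x$.
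\item The only automorphism of an opetope is the identity.
\end{enumerate}
\end{proposition}

\begin{proof}
1. By (\ref{eq-chain}), the output of a node is killed exactly when all its inputs are. This proves the first claim. Also by (\ref{eq-chain}), a node that is not killed has an input that is not killed, and a killed node has at most one.

2. In each tree of $Q$ that has live edges, keep the live edges and the nodes with a live input. By (C1), the nodes that belong to $K$ are kept. By (C2), every other node that is kept now has just one input; erase it, merging that input with its output. The new trees satisfy (T1) and (T2), and $K$ is the set of their leaves.

Let $r$ send a live edge to the new edge containing it, and every other edge to $0$. For a node $\alpha$, the chain $r(d\alpha)$ equals $d\alpha$, computed in the new tree, if $\alpha\in K$, and it is $0$ otherwise. By (\ref{eq-d}),
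\[ r(dx)=\sum_{\alpha\in S(x)\cap K}d\alpha . \]
The left side has at most one positive term. So, for a live $x$, the set $S(x)\cap K$ of leaves above $r(x)$ is connected. The new trees therefore form a tower $Q|K$. The same formula shows that $r$ commutes with $d$, so $r_K=r$ is a contraction.

Suppose that $K(h)\subseteq K$. Then $h$ kills the edges that are not $K$-live, by part 1. It also kills every erased node, so by (\ref{eq-chain}) it agrees on the two edges merged at that node. Thus $h=h'r$ with $h'$ sending faces to faces or to $0$, and $h'$ commutes with $d$ because $r$ is surjective. The converse is clear.

3. Now $h'$ kills no leaf, hence no face, so it preserves $\gamma$, $\delta$ and $<^+$. Two faces with the same image are vertices or, by induction on dimension, have the same codomain. So they are comparable, and strictness in $P$ forces them to be equal. Hence $h'$ is an isomorphism onto the sub-hypergraph generated by the image of the top face.

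4. Let $\varphi$ be an automorphism. By the same induction, $x$ and $\varphi(x)$ are comparable. As $\varphi$ has finite order and preserves $<^+$, they are equal.
\end{proof}

We call $P[x]$ in part 3 the \emph{image} of $h$. If $h$ is onto, we may identify it with $r_{K(h)}$. In particular, it maps $K(h)$ bijectively onto $N(P)$.

\begin{corollary}\label{cor-I}
The $0$-dimensional opetope is terminal. The contractions $Q\to I$ are the two constant maps $-$ and $+$, and one map $\rho_e$ for each $e\in N_1(Q)$. We have $K(\rho_e)=N_0(Q)\cup\{e\}$, and $\rho_e$ sends the vertices above the node $e$ of $T_0(Q)$ to $-$ and those below it to $+$.
\end{corollary}

\begin{proof}
The sets $N_0(Q)$ and $N_0(Q)\cup\{e\}$ are closed. They are the only closed sets $K$ for which $Q|K$ is a point or $I$. Apply Proposition \ref{prop-closed}.
\end{proof}

\subsection{Horns}

We regard a sub-hypergraph $B\subseteq P$ as the subpresheaf of $P$ consisting of the contractions with image contained in $B$. Put $\partial P=P-\{\bm_P\}$. If $n=\dim P\geq1$ and $q\in P_{n-1}$, the \emph{horn} $\Lambda^qP$ is $P-\{\bm_P,q\}$.

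\begin{lemma}\label{lem-horn}
Every horn is aspherical. Hence $\Lambda^qP\subseteq P$ is a weak equivalence.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=1$ the horn is a vertex. Let $n\geq2$ and $\bm=\bm_P$.

Take $T_{n-2}(P)$, discard its leaves, and put an additional node $\gamma\bm$ at the free end of its root. We get a connected graph $\Gamma$ without cycles, whose nodes are all the $(n-1)$-faces of $P$. Each edge of $\Gamma$ is a face of the two nodes that it joins, and of no other node.

Let $B$ be $P$ with $\bm$ and all the nodes and edges of $\Gamma$ removed. It consists of $N_{n-2}=\delta\gamma\bm$ and the faces of dimension at most $n-3$. By Corollary \ref{cor-faces}, $P[\gamma\bm]$ has the same leaves as $P$ in dimensions at most $n-2$, and so the same trees at levels at most $n-3$. Hence $B=\Lambda^{\gamma\gamma\bm}P[\gamma\bm]$, which is aspherical by induction.

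For a node $y\neq q$ of $\Gamma$, let $c(y)$ be the first edge on the path from $y$ to $q$. Add the pairs $\{y,c(y)\}$ to $B$ in order of decreasing distance from $y$ to $q$. When the turn of $y$ comes, the faces of $P[y]$ already present form exactly $\Lambda^{c(y)}P[y]$. So each step is a weak equivalence, by induction and Lemma \ref{lem-attach}. After the last step we have $\Lambda^qP$.
\end{proof}

\section{The product with the interval}\label{sec-product}

Fix an opetope $P$ of dimension $n$, and write $T_k=T_k(P)$. An element of the presheaf $I\times P$ is a triple $(Q,\rho,h)$ with $\rho:Q\to I$ and $h:Q\to P$. We call it \emph{dominant} if $h$ is onto.

\subsection{Reduced elements}

A dominant element is \emph{reduced} if $N(Q)$ is the only closed set that contains $K(\rho)\cup K(h)$.

To a dominant element with non-constant $\rho$ we attach a \emph{sequence} of leaves $e_k\in N_k(Q)$, $k=1,2,\ldots$, as follows. Define $e_1$ by $\rho=\rho_{e_1}$. Once $e_k$ is defined, stop if $h(e_k)\neq0$ or $k=n+1$. Otherwise $h$ kills the leaf $e_k$ of $T_k(Q)$. It does not kill the root, because $h$ is onto and $k\leq n$. Let $e_{k+1}$ be the first node on the path from $e_k$ to the root whose output is not killed by $h$. For constant $\rho$ the sequence is empty.

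\begin{lemma}\label{lem-closure}
The set $\overline K=K(h)\cup\{e_1,e_2,\ldots\}$ is the least closed set containing $K(\rho)\cup K(h)$.
\end{lemma}

\begin{proof}
In $T_0(Q)$ every edge is live and every node has one input, so (C1) and (C2) hold there. Let $1\leq k\leq n$ and $h(e_k)=0$. Adding $e_k$ to $K(h)$ makes live just the edges between $e_k$ and $e_{k+1}$. The nodes passed on the way get their first live input, whereas $e_{k+1}$ had one already and gets another. So (C2) forces us to add $e_{k+1}$, and then (C1) and (C2) hold in $T_k(Q)$. In $T_{n+1}(Q)$ at most one leaf is live, so no node has to be added. The other trees are unaffected.
\end{proof}

Choose one reduced element in each isomorphism class.

\begin{proposition}\label{prop-reduction}
Every dominant element is, in exactly one way, an onto contraction followed by a chosen reduced element. We call the latter its \emph{reduction}.
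\end{proposition}

\begin{proof}
Both $\rho$ and $h$ factor through $r=r_{\overline K}$, which gives an element on $Q|\overline K$. A closed set $L$ in $Q|\overline K$ equals $K(r_Lr)$, so it is also closed in $Q$. Hence this element is reduced, by the minimality of $\overline K$.

Let $(\rho,h)=(\rho',h')\circ r'$ with $r':Q\to Q'$ onto and $(Q',\rho',h')$ reduced. Then $\overline K\subseteq K(r')$, so $r=sr'$ for an onto map $s$. As $r'$ is onto, $\rho'$ and $h'$ factor through $s$. Hence $K(s)=N(Q')$, and $s$ is an isomorphism of elements. This determines the reduction, and it determines $r'$ because $Q'$ has no non-trivial automorphisms.
\end{proof}

\subsection{Addresses and flags}

Let $y$ be an edge of $T_k$, where $k<n$. At least one end of $y$ is a node, that is, a leaf of $T_{k+1}$. We define a path $\pi(y)$ in $T_{k+1}$. If both ends of $y$ are nodes, $\pi(y)$ joins the free ends of these two leaves. If only one is, $\pi(y)$ joins the free end of this leaf to the free end of the root. In both cases the two extremities of $\pi(y)$ correspond to the two ends of $y$.

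An \emph{address} is a list $\vx=(x_0,\ldots,x_j)$, with $x_k$ an edge or a node of $T_k$, such that
\begin{enumerate}
\item[(A1)] $x_0,\ldots,x_{j-1}$ are edges, and either $x_j$ is a node or $j=n$;
\item[(A2)] $x_{k+1}$ lies on $\pi(x_k)$ for all $k<j$.
\end{enumerate}
An address with $j=n$ is a \emph{flag}. Its last entry is $\bm_P$, the only edge of $T_n$.

A dominant element with sequence $e_1,\ldots,e_{j+1}$ determines a list satisfying (A1). Namely, $x_k$ is the node $h(e_{k+1})$ if $h(e_{k+1})\neq0$, and the edge $h(\gamma e_{k+1})$ otherwise.

\begin{proposition}\label{prop-addresses}
Up to isomorphism, the reduced elements are $(P,-,\mathrm{id})$, $(P,+,\mathrm{id})$ and, for each address $\vx$, exactly one element $P^{\vx}$ with list $\vx$.
\end{proposition}

\begin{proof}
Let $(Q,\rho,h)$ be reduced. If $\rho$ is constant, then $K(h)=N(Q)$ and $h$ is an isomorphism. Otherwise, by Lemma \ref{lem-closure}, the leaves of $Q$ are the \emph{old} leaves $K(h)\cong N(P)$ and the killed terms of the sequence. A node strictly between $e_k$ and $e_{k+1}$ would be another killed leaf, so $e_k$ is an input of $e_{k+1}$. By the construction of $Q|K(h)$, the tower of $Q$ arises from that of $P$ as follows.
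\begin{itemize}
\item For $0\leq k\leq j$: if $x_k$ is an edge, a new node $e_{k+1}$ cuts it into an upper half $x_k'$ and a lower half $x_k''$. If $x_k$ is a node, then $e_{k+1}=x_k$.
\item For $1\leq k\leq j$: the node $e_{k+1}$ receives a new leaf $e_k$ as an additional input.
\item If $j=n$: a last tree is added, consisting of the single edge $e_{n+1}$.
\end{itemize}
So the list determines the element. Conversely, for any list satisfying (A1), this recipe gives trees satisfying (T1) and (T2). Suppose that they form a tower. Then the old leaves form a closed set $K$, and $\rho_{e_1}$ and $r_K$ make up a reduced element with the given list. It remains to show that (T3) is equivalent to (A2).

For $k\geq j$, condition (T3) for $T_{k+1}(Q)$ is inherited from $P$ or is trivial. Let $k<j$, and let $S$ be a connected set of nodes of $T_k$. The new node $e_{k+1}$ sits on the edge $x_k$. Hence, in $T_k(Q)$,
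\begin{itemize}
\item $S$ is connected if and only if it contains at most one end of $x_k$;
\item $S\cup\{e_{k+1}\}$ is connected if and only if $S$ contains at least one end of $x_k$.
\end{itemize}
Every edge of $T_{k+1}(Q)$ other than $e_{k+1}$ has a set of leaves of one of these two forms. The second form occurs exactly for the edges below the node $e_{k+2}$, which sits at $x_{k+1}$.

Regard the non-free ends of $x_k$ as leaves of $T_{k+1}$. The condition on sets of the second form says that $x_{k+1}$ lies on the path from one of these leaves to the root. The condition on sets of the first form says that, if there are two such leaves, $x_{k+1}$ is not strictly below the node where their paths meet. Together they say that $x_{k+1}$ lies on $\pi(x_k)$.
\end{proof}

We denote the reduced elements simply by $-$, $+$ and their addresses.

\subsection{The segment of addresses}

Let $\vx$ be a flag. Let $\ell(\vx)$ be the largest $k$ such that $x_k$ is not the root of $T_k$, or $-1$ if there is no such $k$. Put
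\[ v_{-1}(\vx)=-,\qquad v_0(\vx)=+,\qquad v_l(\vx)=(x_0,\ldots,x_{l-2},x_l)\quad(l\geq1). \]
The last formula is used only when $x_l$ is a leaf of $T_l$, and $x_l$ is then read as a node of $T_{l-1}$.

\begin{lemma}\label{lem-segment}
The flags are the edges, and the other reduced elements are the vertices, of a subdivided segment with extremities $-$ and $+$. The ends of a flag $\vx$ are $v_n(\vx)$ and $v_l(\vx)$, where $l=\ell(\vx)$. If $l\geq0$, then $x_l$ is a leaf.
\end{lemma}

\begin{proof}
Let $G_0$ be the linear tree $T_0$, with a vertex $+$ at its upper free end and a vertex $-$ at its lower free end. Label each edge or node $x_0$ by $(x_0)$. Suppose that $G_k$ is built, with $k<n$, and that its edge $(x_0,\ldots,x_k)$ is a copy of $x_k$. Replace this edge by a copy of $\pi(x_k)$, matching the extremities of $\pi(x_k)$ with the ends of $x_k$. Label each new edge or node $x_{k+1}$ by $(x_0,\ldots,x_{k+1})$. Doing this for all edges gives a subdivision $G_{k+1}$ of $G_k$. In $G_n$ every address occurs exactly once, and the edges are the flags.

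The matching of ends has two consequences for an edge $(x_0,\ldots,x_k)$ of $G_k$.
\begin{itemize}
\item If $x_k$ is a leaf, the upper end is $v_k(\vx)$. For $k\geq1$ this is because it is the end of $(x_0,\ldots,x_{k-1})$ at the node $x_k$.
\item If $x_k$ is the root and $k=0$, the lower end is $-$. If $x_k$ is the root and $k\geq1$, then $x_{k-1}$ has a free end, so it is a leaf or the root. The lower end of $(x_0,\ldots,x_k)$ is then the end of $(x_0,\ldots,x_{k-1})$ that corresponds to this free end.
\end{itemize}
The entry $x_n$ is both a leaf and the root. So the upper end of $\vx$ is $v_n(\vx)$. To find the lower end, apply the second rule for as long as the entries are roots, and then the first rule if $l\geq0$.
\end{proof}

\emph{Example.} Let $P$ have vertices $a,b$, two faces $f,g:a\to b$, and top face $\alpha:f\Rightarrow g$. The segment is
\[ -\ \overset{(b,g,\alpha)}{\rule[0.5ex]{3em}{0.4pt}}\ (b,\alpha)\ \overset{(b,f,\alpha)}{\rule[0.5ex]{3em}{0.4pt}}\ (f)\ \overset{(a,f,\alpha)}{\rule[0.5ex]{3em}{0.4pt}}\ (a,\alpha)\ \overset{(a,g,\alpha)}{\rule[0.5ex]{3em}{0.4pt}}\ +\ . \]

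\subsection{The dominant faces of a flag}

\begin{lemma}\label{lem-facets}
Let $\vx$ be a flag and $P^{\vx}=(Q,\rho,h)$. Exactly two faces $w\neq\bm_Q$ give a dominant element by restriction to $Q[w]$, namely the $n$-faces $x_n''$ and $x_n'$. These restrictions are the reduced elements $v_n(\vx)$ and $v_{\ell(\vx)}(\vx)$, respectively.
\end{lemma}

\begin{proof}
The $n$-faces of $Q$ are $x_n'$, $x_n''$ and, if $n\geq1$, the leaf $e_n$. The map $h$ sends the first two to $\bm_P$ and kills the third. This proves the first claim.

Put $l=n$ if $w=x_n''$, and $l=\ell(\vx)$ if $w=x_n'$. If $l\geq0$, then $x_l$ is a leaf of $P$, so $x_l'$ is an old leaf of $Q$. We claim that the leaves of $Q[w]$ are
\begin{itemize}
\item in dimensions above $l$, the old leaves;
\item in dimension $l$, the old leaves, with $x_l'$ replaced by $x_l''$;
\item in dimensions below $l$, all the leaves of $Q$.
\end{itemize}
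By Corollary \ref{cor-faces} we have to compute the domains of the iterated codomains of $w$. Once such a codomain is a root of $Q$, the later ones are roots too, and their domains consist of all the leaves of $Q$. This settles the case $w=x_n''$, since $x_n''$ is the root of $T_n(Q)$.

Let $w=x_n'$, and let $l<k\leq n$ with $k\geq1$. As $x_k$ is the root of $T_k$, the set $S(x_k')$ consists of all the old nodes of $T_{k-1}(Q)$. If $k-1>l$, the new node sits on the root of $T_{k-1}$. So $\gamma x_k'=x_{k-1}'$, and $\delta x_k'$ consists of the old leaves. If $k-1=l$, the new node sits on the leaf $x_l$. So $\gamma x_k'$ is the root of $T_l(Q)$, and $\delta x_k'$ consists of the old leaves with $x_l'$ replaced by $x_l''$. The claim follows.

If $l\leq0$, then $h$ kills no leaf of $Q[w]$, so it restricts to an isomorphism $Q[w]\to P$. For $l=-1$, the lowest vertex of $Q[w]$ is $x_0'$, which $\rho$ sends to $-$. For $l=0$, the highest vertex is $x_0''$, which $\rho$ sends to $+$. By Corollary \ref{cor-I}, $\rho$ is constant on $Q[w]$ with value $-$ or $+$, respectively. This is $v_l(\vx)$.

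If $l\geq1$, the leaves of $Q[w]$ killed by $h$ are $e_1,\ldots,e_{l-1}$, and $S(x_l'')=\{x_l',e_l\}$ in $Q$. So for $l=1$ the leaf $x_1''$ of $Q[w]$ is not killed by $\rho$, and for $l\geq2$ we have $e_{l-1}\in\delta x_l''$. In both cases the sequence of the restricted element is $e_1,\ldots,e_{l-1},x_l''$. By Lemma \ref{lem-closure} the element is reduced, and its address is $(x_0,\ldots,x_{l-2},x_l)=v_l(\vx)$.
\end{proof}

\subsection{The test property}

\begin{proposition}\label{prop-step}
The inclusion $(I\times\partial P)\cup(\{-\}\times P)\subseteq I\times P$ is a weak equivalence.
\end{proposition}

\begin{proof}
List the vertices and edges of the segment of Lemma \ref{lem-segment} in order, as
\[ -=u_0,\ \vx^{\,1},\ u_1,\ \ldots,\ \vx^{\,s},\ u_s=+ . \]
Let $Y_0=(I\times\partial P)\cup(\{-\}\times P)$. It consists of the non-dominant elements and the elements with reduction $u_0$. Let $Q_i\to I\times P$ be the reduced element $\vx^{\,i}$, and let $Y_i$ be the union of $Y_{i-1}$ and the image of this map of presheaves.

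By Lemmas \ref{lem-segment} and \ref{lem-facets}, $Q_i$ has exactly two proper faces that are dominant. They have codimension one, and they are the reduced elements $u_{i-1}$ and $u_i$. Call the second face $w_i$. A contraction into $Q_i$ is an onto map followed by the inclusion of its image. So it yields an element with reduction $\vx^{\,i}$, $u_i$ or $u_{i-1}$ if its image is $Q_i$ or the corresponding face, and a non-dominant element otherwise. By Proposition \ref{prop-reduction}, every element with one of these three reductions arises in this way exactly once.

By induction, $Y_i$ consists of the non-dominant elements and the elements with reduction among $u_0,\vx^{\,1},\ldots,\vx^{\,i},u_i$. Moreover, $Q_i\to Y_i$ sends $\Lambda^{w_i}Q_i$ into $Y_{i-1}$, and sends the other elements bijectively onto those outside $Y_{i-1}$. By Lemmas \ref{lem-attach} and \ref{lem-horn}, $Y_{i-1}\subseteq Y_i$ is a weak equivalence. Finally, $Y_s=I\times P$ by Proposition \ref{prop-addresses}.
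\end{proof}

\begin{theorem}\label{thm-main}
The category $\pOpei$ of positive opetopes and contractions is a test category.
\end{theorem}

\begin{proof}
By Corollary \ref{cor-I}, $\pOpei$ has a terminal object, and the maps $-,+:1\to I$ have empty equaliser. By Theorem \ref{thm-criterion}, it remains to show that $I\times P$ is aspherical for every opetope $P$.

List the faces of $P$ as $y_1,\ldots,y_r$ in order of non-decreasing dimension, and put
\[ X_t=(I\times\{y_1,\ldots,y_t\})\cup(\{-\}\times P)\qquad(0\leq t\leq r). \]
The elements of $X_t$ outside $X_{t-1}$ are those for which $h$ has image $P[y_t]$ and $\rho$ is not the constant map $-$. So Lemma \ref{lem-attach} applies to the map $I\times P[y_t]\to X_t$ and the weak equivalence of Proposition \ref{prop-step} for the opetope $P[y_t]$. It shows that $X_{t-1}\subseteq X_t$ is a weak equivalence. Since $X_0\cong P$ is aspherical, so is $X_r=I\times P$.
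\end{proof}

\end{document}
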